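# Photon–graviton optics of the static charged black holes with Weyl corrections

Claude

*Autonomous unpublished manuscript*

**Abstract.** This work determines how high-frequency electromagnetic and gravitational waves propagate around the static charged black hole of Einstein–Maxwell theory with a Weyl coupling. Earlier analytic treatments of its light ring used null geodesics or a test photon, although the electric field of the hole converts photons into gravitons. We derive the transport law of the complete photon–graviton system, to first order in the couplings and on any electrovacuum background. The birefringent splitting of the shadow is the test-photon value multiplied by an explicit factor, which we show lies strictly between 1/2 and 1 for every nonzero charge. The remainder appears in the shadow cast in gravitational waves. The eikonal frequency shifts of all four gravito-electromagnetic quasinormal branches are obtained in closed form. At nonzero charge their parity splitting tends to exactly half the test-photon value. Deflection angles are given for both kinds of radiation. Quartic Maxwell terms are included throughout, and the known near-extremal spectrum is recovered at large multipole number.

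## 1. Introduction

The light ring of a black hole controls both its image and its ringdown. Shadows and quasinormal modes (QNMs) are therefore natural places to look for corrections to general relativity. When an electromagnetic field is present, the leading correction involving curvature couples the Weyl tensor to two field strengths, and it is generated by vacuum polarization [1]. Chen and Jing [2] constructed the static charged black hole with this Weyl correction (SCWBH). Al-Badawi and Sakallı [3] computed its photon sphere, shadow, scalar QNMs and deflection angle, with light following null geodesics.

Subsequent work has taken two directions. The first uses the fact that the Weyl coupling makes the vacuum birefringent [1,4,5]. Hassanabadi et al. [6] and Kanai [7] combined this effect with the corrected geometry and obtained polarization-dependent shadows, and Ref. [7] also treats eikonal QNMs and lensing. Both keep the photon decoupled from the metric perturbation. The second direction retains the coupling. Boyce and Santos [8] and Ji and Long [9] derived the gravito-electromagnetic equations and solved them numerically for low multipoles, and Ref. [8] found the near-extremal zero-damped modes analytically. Related studies concern time delays on charged shockwaves [10,11] and the characteristics of the Horndeski form of the theory [12,13].

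On a charged black hole the test-photon approximation is not controlled. Already in Einstein–Maxwell theory a wave oscillates between photon and graviton [14,15]. The conversion angle is of order $q/M$ per radian of orbit and does not decrease with frequency [16]. Birefringence thus acts on a state that is only partly a photon. The Weyl term also has graviton–graviton and photon–graviton vertices of the same order as the birefringence. To our knowledge, these effects have not been combined analytically in the strong field.

Here we combine them. The central result is the transport law (3.9), from which follow the shadow radii (4.6), the QNM shifts (5.3) and (5.4), and the deflection angle (6.7). The null-geodesic and test-photon results are recovered by setting a photon fraction $p$ to 0 and 1, respectively. The actual value of $p$ depends on the observable, and we compute it in each case.

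The paper is arranged as follows. Section 2 presents the black hole and a second-order form of the action. Section 3 derives the transport law and the circular orbits. Sections 4, 5 and 6 treat the shadows, the QNMs and the deflection angle. Section 7 collects the results and their limitations.

## 2. The Weyl-corrected charged black hole

We use signature $(-,+,+,+)$ and $G=c=1$, and we take the action

$$
S=\frac1{16\pi}\int d^4x\sqrt{-g}\Big[R-F^2+4\alpha\,C^{\mu\nu\rho\sigma}F_{\mu\nu}F_{\rho\sigma}+\beta_-(F^2)^2+\beta_+(F\tilde F)^2\Big].\tag{2.1}
$$

Here $F^2=F_{\mu\nu}F^{\mu\nu}$, $\tilde F$ is the dual field strength, and $\alpha$ is the coupling of Refs. [2,3]. The SCWBH corresponds to $\beta_\pm=0$. We keep $\beta_\pm$ because every parity-even four-derivative Einstein–Maxwell action reduces to (2.1) by field redefinitions. All formulas are linear in the three couplings, and $O(\alpha)$ refers to any of them.

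The static solution with mass $M$ and electric charge $q$ is

$$
ds^2=-f\,dt^2+\frac{dr^2}{f}+g(r)\,d\Omega^2,\qquad g(r)=r^2+\frac{4\alpha q^2}{9r^2},\tag{2.2}
$$

$$
f=f_0-\frac{4\alpha q^2}{3r^4}\Big(1-\frac{10M}{3r}+\frac{26q^2}{15r^2}\Big)-\frac{2\beta_-q^4}{5r^6},\qquad f_0=1-\frac{2M}r+\frac{q^2}{r^2}.\tag{2.3}
$$

It reduces to Reissner–Nordström (RN) when the couplings vanish. We assume that a horizon is present, and $|q|=M$ is understood as a limit.

The field equations of (2.1) contain higher derivatives, which we remove first. Define

$$
\tau_{\mu\nu}=F_{\mu\rho}F_\nu{}^\rho-\tfrac14g_{\mu\nu}F^2,\qquad
H=-R_{\mu\nu\rho\sigma}\tilde F^{\mu\nu}\tilde F^{\rho\sigma}.
$$

In four dimensions one has

$$
CFF=H+2R^{\mu\nu}\tau_{\mu\nu}-\tfrac16RF^2,\qquad 4\tau_{\mu\nu}\tau^{\mu\nu}=(F^2)^2+(F\tilde F)^2 .
$$

Hence

$$
4\alpha\,CFF=4\alpha\big[H+(F^2)^2+(F\tilde F)^2\big]+(G^{\mu\nu}-2\tau^{\mu\nu})X_{\mu\nu},
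$$

$$
X_{\mu\nu}=8\alpha\tau_{\mu\nu}+\tfrac23\alpha F^2g_{\mu\nu}.\tag{2.4}
$$

The last term is proportional to the Einstein equation. In terms of $\hat g=g-X$, the Lagrangian therefore becomes

$$
\hat{\mathscr L}=R-F^2+4\alpha H+(4\alpha+\beta_-)(F^2)^2+(4\alpha+\beta_+)(F\tilde F)^2.\tag{2.5}
$$

The scalar $H$ is Horndeski's vector–tensor term [17], so (2.5) has second-order field equations, as exploited in Ref. [12]. Since $X$ is local, regular at the horizon and decaying at infinity, the two forms give the same scattering data and QNMs at first order.

This form also provides a check of the background. Take

$$
d\hat s^2=-N^2(1-2m/\hat r)\,dt^2+(1-2m/\hat r)^{-1}d\hat r^2+\hat r^2d\Omega^2 .
$$

At fixed charge, (2.5) reduces to

$$
N\Big[4m'-\frac{2q^2}{\hat r^2}-\frac{32\alpha q^2m}{\hat r^5}+\frac{4(4\alpha+\beta_-)q^4}{\hat r^6}\Big],
$$

whose equations are solved by

$$
N=1+\frac{2\alpha q^2}{\hat r^4},\qquad m=M-\frac{q^2}{2\hat r}-\frac{2\alpha Mq^2}{\hat r^4}+\frac{(8\alpha+\beta_-)q^4}{5\hat r^5}.
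$$

Adding $X$ and setting $r=\hat r+10\alpha q^2/9\hat r^3$ returns (2.2) and (2.3).

Null rays depend only on $U=f/g$ and on the tortoise coordinate $dr_*=dr/f$. In terms of $\varrho=r+8\alpha q^2/9r^3$, direct substitution gives

$$
U=\frac{\mathcal F}{\varrho^2},\qquad \frac{d\varrho}{dr_*}=\mathcal F\Big(1-\frac{4\alpha q^2}{\varrho^4}\Big),\qquad
\mathcal F=f_0(\varrho)+\frac{\gamma q^4}{\varrho^6},\qquad \gamma=\tfrac25(2\alpha-\beta_-).\tag{2.6}
$$

## 3. Rays and polarizations

### 3.1 High-frequency waves

In Secs. 3.1–3.3 the background is any solution of (2.5). We expand in the couplings first and then take the frequency $\omega$ to be large. Terms of order $\alpha\omega^2$ in the wave equations are kept, and terms of order $\alpha\omega$ are dropped. For the black hole this describes the window

$$
1\ll\omega M\ll M^2/|\alpha| .\tag{3.1}
$$

Consider waves proportional to $e^{i\Phi}$, with $k=\nabla\Phi$. At order $\omega^2$, the Einstein–Maxwell equations make $k$ null and leave four polarizations modulo gauge. Let $e_1,e_2$ be an orthonormal transverse basis, parallel transported along the ray, and write

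$$
\delta A=\tfrac12a_ie_i,\qquad h\equiv\delta\hat g=w_A\varepsilon_A,\qquad \varepsilon_+=e_1e_1-e_2e_2,\quad \varepsilon_\times=e_1e_2+e_2e_1 .
$$

The principal symbol is symmetric. The next order is therefore solvable exactly when its projections on these four polarizations vanish, and it suffices to evaluate the quadratic action on them. Because (2.5) has second-order equations, subleading corrections to the polarizations enter the new terms only at order $\alpha\omega$.

The background field appears through the transverse vectors

$$
\mathcal E_i=e_i^\mu F_{\mu\nu}k^\nu,\qquad \mathcal B_i=e_i^\mu\tilde F_{\mu\nu}k^\nu .
$$

The dual of $k\wedge e$ is $k\wedge Je$, where $J$ is a rotation by $\pi/2$. It follows that $\mathcal B=-J\mathcal E$ and $\tau_{\mu\nu}k^\mu k^\nu=\mathcal E^2$.

For one photon polarization $e$ and one graviton polarization $\varepsilon$, the Einstein–Maxwell part of the quadratic Lagrangian is

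$$
\mathscr L_0=-\tfrac12(\nabla a)^2-\tfrac12(\nabla w)^2-2w\,(\varepsilon e)^\mu F_{\mu\nu}\nabla^\nu a .\tag{3.2}
$$

The last term comes from $4h^{\mu\rho}F_\mu{}^\nu\delta F_{\rho\nu}$. Let $\psi=(a_1,a_2,w_+,w_\times)$ denote the amplitudes with the usual area factor removed, and let a dot denote the affine derivative along $k$. Equation (3.2) then gives the known conversion law [15,16]:

$$
\dot\psi=\mathsf G\psi,\qquad \mathsf G=\begin{pmatrix}0&-\Gamma^T\\ \Gamma&0\end{pmatrix},\qquad
\Gamma_{Ai}=(\varepsilon_A\mathcal E)_i,\qquad \Gamma^T\Gamma=\Gamma\Gamma^T=\mathcal E^2\,\mathbb 1 .\tag{3.3}
$$

### 3.2 The four-derivative vertices

We now collect the $O(\alpha)$ quadratic terms that contain two derivatives of the perturbations. Each product $\partial_\mu\psi\,\partial_\nu\psi$ is recorded as $k_\mu k_\nu\psi\psi$. There are four contributions.

*(i) Quartic terms.* A null wave has $\delta F^2=\delta F\,\delta\tilde F=0$. Only the squares of $2F\cdot\delta F$ and $2\tilde F\cdot\delta F$ remain, and they give

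$$
4(4\alpha+\beta_-)(e\cdot\mathcal E)^2a^2+4(4\alpha+\beta_+)(e\cdot\mathcal B)^2a^2 .
$$

*(ii) Two photons from $H$.* Since $\delta\tilde F=\tfrac12a\,k\wedge Je$, this term equals $-4\alpha R(k,Je,k,Je)\,a^2$. The Weyl tensor is traceless and $R_{\mu\nu}k^\mu k^\nu=2\mathcal E^2$, so the term is

$$
4\alpha\big[C(k,e,k,e)-\mathcal E^2\big]a^2 .
$$

*(iii) Two gravitons from $H$.* The density $\sqrt{-g}\,\tilde F^{\mu\nu}$ does not depend on the metric, and $h$ is traceless. The part of $R_{\mu\nu\rho\sigma}$ containing second derivatives is linear in the metric. Only the terms quadratic in the Christoffel symbols therefore contribute. With $\Gamma_{\lambda,\nu\rho}=\tfrac12(k_\nu h_{\lambda\rho}+k_\rho h_{\lambda\nu}-k_\lambda h_{\nu\rho})$, they give

$$
-8\alpha\,\tilde F^{\mu\nu}\tilde F^{\rho\sigma}\Gamma_{\lambda,\nu\rho}\Gamma^\lambda{}_{\mu\sigma}=-4\alpha\,\mathcal B\cdot h^2\cdot\mathcal B=-4\alpha\,\mathcal E^2w^2 .
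$$

*(iv) One photon and one graviton from $H$.* The linearized Riemann tensor gives $-16\alpha\tilde F^{\mu\nu}\delta\tilde F^{\rho\sigma}\nabla_\nu\nabla_\rho h_{\mu\sigma}$. We integrate by parts twice and use $\nabla_\nu\tilde F^{\mu\nu}=\nabla_\rho\delta\tilde F^{\rho\sigma}=0$. The three-derivative part drops out, leaving

$$
-16\alpha\,h_{\mu\sigma}\nabla_\rho\tilde F^{\mu\nu}\nabla_\nu\delta\tilde F^{\rho\sigma}
\;\longrightarrow\;8\alpha\,aw\,(\varepsilon Je)\cdot\dot{\mathcal B}=8\alpha\,aw\,(\varepsilon e)\cdot\dot{\mathcal E}.
$$

The last step uses $J^T\varepsilon J=-\varepsilon$.

Write the sum of (i)–(iv) as $\tfrac12\psi^T\hat{\mathsf N}\psi$, and define

$$
n_{ij}=8\alpha\,C(k,e_i,k,e_j)+8\beta_-\mathcal E_i\mathcal E_j+8\beta_+\mathcal B_i\mathcal B_j .\tag{3.4}
$$

Using $\mathcal E_i\mathcal E_j+\mathcal B_i\mathcal B_j=\mathcal E^2\delta_{ij}$, we obtain

$$
\hat{\mathsf N}=\begin{pmatrix}n+24\alpha\mathcal E^2&8\alpha\dot\Gamma^T\\ 8\alpha\dot\Gamma&-8\alpha\mathcal E^2\end{pmatrix}.\tag{3.5}
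$$

The wave operator $\Box$ is replaced by $\Box+\hat{\mathsf N}$. Along null geodesics of $\hat g$, the amplitudes therefore obey

$$
\dot\psi=\mathsf G\psi+\tfrac i2\hat{\mathsf N}\psi .\tag{3.6}
$$

### 3.3 The transport law

Introduce the matrix

$$
\Sigma=\begin{pmatrix}0&\Gamma^T\\ \Gamma&0\end{pmatrix},\qquad\text{for which}\qquad [\Sigma,\mathsf G]=2\mathcal E^2\begin{pmatrix}\mathbb 1&0\\0&-\mathbb 1\end{pmatrix}.\tag{3.7}
$$

Equation (3.5) can then be rearranged as

$$
\hat{\mathsf N}=\begin{pmatrix}n&0\\0&0\end{pmatrix}+8\alpha\mathcal E^2+8\alpha\big(\dot\Sigma+[\Sigma,\mathsf G]\big).\tag{3.8}
$$

The last two terms can both be removed. The multiple of the identity is absorbed into the eikonal equation, which becomes $\hat g^{\mu\nu}k_\mu k_\nu=8\alpha\mathcal E^2$. By (2.4), $\hat g^{\mu\nu}k_\mu k_\nu=g^{\mu\nu}k_\mu k_\nu+8\alpha\mathcal E^2$, so $k$ is now null in the original metric $g$. The final term is cancelled by the substitution $\psi\to(1+4i\alpha\Sigma)\psi$. This substitution is unitary at first order and becomes the identity at infinity.

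We arrive at the following law, valid along the null geodesics of $g$:

$$
\boxed{\;\dot\psi=\begin{pmatrix}\tfrac i2\,n&-\Gamma^T\\ \Gamma&0\end{pmatrix}\psi\;}\tag{3.9}
$$

Thus the additional vertices cancel, and the birefringence acts on the photon component of a state that keeps rotating into a graviton. Dropping $\Gamma$ gives the test-photon theory of Refs. [1,4–7]. A two-level system of this type is familiar from photon–graviton mixing in a magnetic field in flat space [18]. Equation (3.9) establishes it in curved spacetime with the Weyl coupling present.

### 3.4 Rays of the SCWBH

Take an equatorial ray with angular momentum $L$ and impact parameter $b=L/\omega$. The entries of (3.9) may be evaluated on RN. The vector $\mathcal E$ lies in the orbital plane and has the single component $qL/r^3$.

We label the polarization normal to the plane (axial) by $s=+1$, and the one in the plane (polar) by $s=-1$. The Weyl tensor gives

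$$
C(k,e,k,e)=\frac{3s\Psi L^2}{r^2},\qquad \Psi=\frac M{r^3}-\frac{q^2}{r^4}.
$$

Each parity forms a separate pair $\psi=(a,w)$. Since $\dot\varphi=L/r^2$, Eq. (3.9) becomes

$$
\frac{d\psi}{d\varphi}=i\mathcal H\psi,\qquad \mathcal H=\frac qr\,K+\frac L2\,\nu_s(r)\,P,\qquad
\nu_s=24s\alpha\Psi+\frac{8\beta_sq^2}{r^4},\tag{3.10}
$$

where

$$
K=\begin{pmatrix}0&i\\-i&0\end{pmatrix},\qquad P=\begin{pmatrix}1&0\\0&0\end{pmatrix}.
$$

Equation (3.10) is equivalent to the matrix dispersion relation $k^2=2L\mathcal H/r^2$. To the order considered, the radial momentum conjugate to $r_*$ therefore satisfies

$$
k_*^2=\omega^2-U\,(L-\mathcal H)^2 .\tag{3.11}
$$

### 3.5 Circular orbits

For a state with constant photon fraction $p=\langle P\rangle$, the $O(L^2)$ potential in (3.11) is $L^2U(1-p\nu_s)$. We express its maximum in terms of the RN quantities

$$
r_0=\tfrac12\big(3M+\sqrt{9M^2-8q^2}\big),\qquad x=\frac{q^2}{r_0^2},\qquad \eta=\frac{3x}{1-x}\in[0,1],
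$$

$$
b_0^2=\frac{3r_0^2}{1-x},\qquad \lambda_0=\frac{\sqrt{1-2x}}{b_0}.
$$

Here $b_0$ is the critical impact parameter and $\lambda_0$ is the Lyapunov exponent. From $M/r_0=(1+2x)/3$ one finds

$$
\Psi(r_0)=b_0^{-2},\qquad q^2b_0^2/r_0^4=\eta,\qquad r_0^3\Psi'=-(1-2x),\qquad r_0^4\Psi''=4(1-3x).\tag{3.12}
$$

By (2.6), the potential is $U_0(1+\xi)$ with $U_0=f_0/\varrho^2$ and $\xi=\gamma q^4/(\varrho^6f_0)-p\nu_s$. At $r_0$ we have $U_0'=0$ and $r_0^2U_0''/U_0=-6(1-2x)/(1-x)$. The maximum therefore moves by

$$
\delta\varrho=\frac{(1-x)\,r_0^2\,\xi'}{6(1-2x)},\tag{3.13}
$$

while $\delta b^2=-b_0^2\xi$. The critical impact parameter and the photon sphere are

$$
b_{s,p}^2=\bar b^2+p\,(24s\alpha+8\beta_s\eta),\qquad \bar b^2=b_0^2-\gamma\eta^2,\tag{3.14}
$$

$$
r_{ps}=r_0+\frac1{r_0}\Big[4sp\alpha(1-x)-\frac{8\alpha x}9-\frac{4\gamma x^2}{1-2x}+\frac{16p\beta_sx(1-x)}{3(1-2x)}\Big].\tag{3.15}
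$$

For $p=0$ these are the null-geodesic values. At $M=1$, $q=0.9$ and $\beta_\pm=0$, they give $d\bar b/d\alpha\approx-0.028$ and $dr_{ps}/d\alpha\approx-0.107$, in agreement with Table II of Ref. [3].

## 4. Shadows of the SCWBH

An incident photon does not keep a constant $p$, so no single effective metric describes it. We therefore define the shadow through capture. Let $\mathcal P_s(L)$ be the absorbed fraction of a partial wave that arrives as a pure photon of parity $s$, and set

$$
R_s^2=\frac1{\omega^2}\int_0^\infty2L\,\mathcal P_s(L)\,dL .\tag{4.1}
$$

Then $\pi R_s^2$ is the smooth part of the absorption cross section, without the oscillations in $\omega$ that arise from the discreteness of $L$ [19].

Outside the range $L=\omega b_0+O(1)$, the fraction $\mathcal P_s$ is exponentially close to 0 or 1. Inside this range the wave follows the critical orbit until $r-r_0\sim M(\omega M)^{-1/2}$.

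Near $r_0$ we may replace $\mathcal H$ in (3.11) by the constant Hermitian matrix $\mathcal H_0=\mathcal H(r_0)$. An eigenvector with eigenvalue $\mathfrak h$ meets a parabolic barrier, whose transmission coefficient is

$$
T=\Big[1+\exp\frac{2\pi(L-L_c)}{\lambda_0b_0}\Big]^{-1},\qquad L_c=\omega\bar b+\mathfrak h .
$$

This gives $\int2LT\,dL=L_c^2+O(1)$.

In the overlap region $M(\omega M)^{-1/2}\ll r-r_0\ll M$, Eq. (3.10) also holds and conserves the weights of the two eigenvectors. The eigenvectors are orthogonal, so their absorbed fluxes add. Up to terms that vanish as $\omega M\to\infty$ at each order in the couplings,

$$
R_s^2=\bar b^2+\frac{2b_0}{\omega}\langle\mathcal H_0\rangle .\tag{4.2}
$$

The expectation value is taken in the state transported inward along the critical orbit.

To compute it, note that $r\mathcal H=qK+\tfrac L2r\nu_sP$ commutes with $\mathcal H$, and that $qK$ is constant. Therefore

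$$
\frac{d}{d\varphi}\langle r\mathcal H\rangle=\frac L2\,\langle P\rangle\,\frac{d(r\nu_s)}{d\varphi}.\tag{4.3}
$$

At infinity, $r\nu_s=0$, and $\langle K\rangle=0$ for a pure photon. The right-hand side is already of first order, so we may use the zeroth-order value $\langle P\rangle=\cos^2\chi$, where $d\chi=|q|\,d\varphi/r$. Integrating (4.3) with $L=\omega b_0$ gives

$$
R_s^2=\bar b^2+\frac{b_0^2}{r_0}\int_{r=\infty}^{r_0}\cos^2\chi\;d(r\nu_s).\tag{4.4}
$$

Now put $z=r_0/r$. On the critical orbit,

$$
1-b_0^2U_0=B^2,\qquad B=(1-z)\sqrt{1+2z-\eta z^2},
$$

and the conversion angle is the elementary integral

$$
\chi(z)=\sqrt\eta\int_0^z\frac{t\,dt}{B(t)} .\tag{4.5}
$$

With the help of (3.12), the shadow radii take the form

$$
\boxed{\;R_s^2=b_0^2-\gamma\eta^2+24s\alpha\,p_\gamma+8\beta_s\eta\int_0^1\cos^2\chi\;d(z^3)\;}\tag{4.6}
$$

where

$$
p_\gamma=\int_0^1\cos^2\chi\;dW,\qquad W=(1+\eta)z^2-\eta z^3 .\tag{4.7}
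$$

For an incident gravitational wave the same derivation applies with $\cos^2\chi$ replaced by $\sin^2\chi$. In particular, $p_\gamma$ is replaced by $1-p_\gamma$.

We next show that

$$
\tfrac12<p_\gamma<1\qquad\text{for }0<|q|\le M.\tag{4.8}
$$

We have $W'=zA$, with $A=2(1+\eta)-3\eta z>0$ on $[0,1]$. Also $W(0)=0$ and $W(1)=1$. Thus $dW$ is a probability measure, which gives the upper bound.

For the lower bound, consider the density $\rho=dW/d\chi=AB/\sqrt\eta$ on $0<\chi<\infty$. It tends to zero as $\chi\to\infty$. From $BB'=-z(1-z)(3+\eta-2\eta z)$ we obtain

$$
-\frac{d\rho}{d\chi}=\frac{3B^2}{z}+\frac1\eta\,A\,(1-z)(3+\eta-2\eta z).
$$

Both terms are positive and strictly decreasing in $z$, and hence in $\chi$. An integration by parts gives

$$
2p_\gamma-1=\int_0^\infty\rho\cos2\chi\,d\chi=\frac12\int_0^\infty\Big(-\frac{d\rho}{d\chi}\Big)\sin2\chi\,d\chi>0,
$$

because each positive half-period of the sine outweighs the negative one that follows it. This proves (4.8).

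For small charge, (4.7) gives $p_\gamma=1-c\,\eta+O(\eta^2)$, with $c=2\int_0^1z\,(\chi^2/\eta)_{\eta=0}\,dz$. Two integrations by parts and the substitution $y=\sqrt{1+2z}$ lead to

$$
c=\frac1{10}\int_1^{\sqrt3}\frac{(4\sqrt3+5y-y^5)(y^2-1)}{3-y^2}\,dy=\frac2{15}\Big[3\sqrt3-2+6\ln(3-\sqrt3)\Big]\approx0.616 .\tag{4.9}
$$

Since $\eta\simeq q^2/3M^2$, this means $p_\gamma\simeq1-0.205\,q^2/M^2$.

For the SCWBH, the splitting is $R_+^2-R_-^2=48\alpha p_\gamma$ for light and $48\alpha(1-p_\gamma)$ for gravitational waves. The test-photon value $48\alpha$ is exact only at $q=0$ and overestimates the splitting of light for every other charge. The null-geodesic radius $\bar b$ of Ref. [3] is the average over the two polarizations. At $q=0.9M$, the bound (4.8) shows that the polarization-dependent shift is more than fifty times the geodesic one.

## 5. Gravito-electromagnetic QNMs of the SCWBH

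On RN, each parity sector has one electromagnetic and one gravitational master variable, and Moncrief showed that they are coupled through a constant matrix [20]. In the axial sector the potential is

$$
V=\frac{f_0}{r^2}\Big[\ell(\ell+1)-\frac{3M}r+\frac{4q^2}{r^2}+\frac{\mathsf M}{r}\Big],\qquad
\mathsf M=\begin{pmatrix}3M&2\mu q\\2\mu q&-3M\end{pmatrix},\tag{5.1}
$$

with $\mu^2=(\ell-1)(\ell+2)$. The polar potential is also a combination of the identity and $\mathsf M$, and it has the same spectrum.

For large $L=\ell+\tfrac12$, the two variables reduce to $a$ and $w$, up to constant phases and a common factor. The eigenvectors of $\mathsf M$ therefore have the constant photon fractions

$$
p_\pm=\frac12\Big(1\pm\frac{3M}{D}\Big),\qquad D=\sqrt{9M^2+4\mu^2q^2}.\tag{5.2}
$$

At fixed overtone number $n$, the two branches of a given parity have different frequencies. First-order perturbation theory thus involves only the diagonal element of $\nu_sP$, which is $p_\pm\nu_s$. It applies while $|\alpha|\ell^2\ll MD$.

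Each branch consequently sees the potential of Sec. 3.5 with $p=p_\pm$. The neglected terms are $O(\alpha L)$, and time-reversal invariance makes them real for real $\omega$. The WKB formula for modes at the top of a barrier [21] then gives the shift from the RN frequency:

$$
\boxed{\;\operatorname{Re}\delta\omega=-\frac{L}{2b_0^3}\Big[p_\pm(24s\alpha+8\beta_s\eta)-\gamma\eta^2\Big]+O(\alpha L^0)\;}\tag{5.3}
$$

The imaginary part is $\operatorname{Im}\delta\omega=-(n+\tfrac12)\,\delta\lambda+O(\alpha/L)$. Here $\lambda^2=-\tfrac12\partial_{r_*}^2\ln[U(1-p\nu_s)]$, evaluated at the maximum.

To find $\delta\lambda$, write $d\varrho/dr_*=f_0(1+v)$, where $v=\gamma q^4/(\varrho^6f_0)-4\alpha q^2/\varrho^4$ by (2.6). At $r_0$ one has $r_0f_0'/f_0=2$ and $r_0U_0'''/U_0''=-(8-20x)/(1-2x)$. Together with (3.13), these give

$$
\frac{\delta\lambda}{\lambda_0}=v-\frac{1-x}{12(1-2x)}\Big[r_0^2\xi''+\frac{4(1-3x)}{1-2x}\,r_0\xi'\Big].
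$$

By (3.12), the bracket vanishes identically for $\xi\propto\Psi$. The $\gamma$ term of $\xi$ satisfies $r_0\xi'=-8\xi$ and $r_0^2\xi''=[72+6(1-2x)/(1-x)]\,\xi$. The result is

$$
\boxed{\;\frac{\delta\lambda}{\lambda_0}=-\frac1{r_0^2}\Big[4\alpha x+\frac{\gamma x^2(17-32x+12x^2)}{2(1-x)(1-2x)^2}-\frac{8p_\pm\beta_sx(1-x)(1+2x)}{3(1-2x)^2}\Big]\;}\tag{5.4}
$$

For the SCWBH, all four branches therefore have the same eikonal damping rate, and it decreases with $\alpha$ when $q\ne0$. The parity degeneracy of RN is broken at this order only in the real part:

$$
\operatorname{Re}(\omega_{\rm polar}-\omega_{\rm axial})\simeq\frac{12\alpha L}{b_0^3}\Big(1\pm\frac{3M}{D}\Big).\tag{5.5}
$$

At $q=0$ this is $24\alpha L/b_0^3$ for the electromagnetic branch and zero for the gravitational one. Once $\ell|q|\gg M$, both branches are split by $12\alpha L/b_0^3$. The test-photon treatment then overestimates one splitting by a factor of two and misses the other.

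The factor $1/2$ can be tested against an independent calculation. At extremality, $\mathcal F\simeq\mathcal A\,(\varrho-\varrho_e)^2$ and $\Psi=0$ at the horizon. The conditions $\varrho\mathcal F=(\varrho\mathcal F)'=0$ give $\mathcal A\varrho_e^2=1+10\gamma/q^2$. The static solutions of (3.11) then behave as $(\varrho-\varrho_e)^{\pm\Delta}$, where at leading order in $L$

$$
\Delta=L\,\frac{1+4\alpha/q^2-4p\beta_s/q^2}{\sqrt{1+10\gamma/q^2}}=L\Big[1+\frac{2(\beta_--2p\beta_s)}{q^2}\Big].\tag{5.6}
$$

This exponent fixes the zero-damped frequencies $\omega=-i\kappa(\Delta+j)$, with $\kappa$ the surface gravity and $j=0,1,\dots$.

Boyce and Santos obtained these frequencies from the full perturbation equations; see Eq. (3.23) of Ref. [8]. They find no shift in the polar sector and no dependence on the curvature coupling. In units $|q|=1$, both axial branches are shifted by an amount that tends to $2\ell(4c_7+c_8)$ at large $\ell$. Their coefficients satisfy $4c_7+c_8=\beta_--\beta_+$. Equation (5.6) reproduces all of these statements when $p=1/2$. The test-photon value $p=1$ would instead predict a nonzero polar shift.

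## 6. Deflection angle of the SCWBH via the scattering phase

For $b>b_0$, we measure the conversion angle $\chi$ from the periapsis and denote its total change by $\chi_T$. Solving (3.10) to first order in $\nu_s$ gives the transfer matrix

$$
e^{i\chi_TK/2}\,(1+i\Lambda)\,e^{i\chi_TK/2},\qquad
\Lambda=\frac L2\int\nu_s\begin{pmatrix}\cos^2\chi&0\\0&\sin^2\chi\end{pmatrix}d\varphi .\tag{6.1}
$$

The off-diagonal entries of $\Lambda$ vanish because they are odd about the periapsis. Away from the zeros of $\cos\chi_T$, the two diagonal amplitudes are $\cos\chi_T\,e^{i\delta}$, with

$$
\delta=\frac L4\int\nu_s\Big[1\pm\frac{\cos2\chi}{\cos\chi_T}\Big]d\varphi .\tag{6.2}
$$

The upper sign refers to a photon that emerges as a photon, and the lower sign to a graviton that emerges as a graviton. By stationary phase, the deflection angle is

$$
\tilde\alpha=\tilde\alpha_{\rm geo}-\frac{\partial\delta}{\partial L}\Big|_\omega ,\tag{6.3}
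$$

where $\tilde\alpha_{\rm geo}$ is the null-geodesic deflection. These expressions involve no expansion in $M/b$ or $q/b$.

For the weak-field expansion, put $u=1/r$ and define $I_k=\int u^kd\varphi$ along the RN orbit. The orbit obeys $(du/d\varphi)^2=b^{-2}-u^2f_0$. Changing variable to $u\sqrt{f_0}$ and applying Lagrange inversion gives

$$
I_k=\sum_{j\ge0}\frac{[u^j]\,f_0^{-(k+j+1)/2}}{b^{k+j}}\int_0^\pi\sin^{k+j}\phi\,d\phi ,\tag{6.4}
$$

where $[u^j]$ extracts the coefficient of $u^j$. In particular,

$$
I_3=\frac4{3b^3}+\frac{15\pi M}{8b^4}+\frac{16(8M^2-q^2)}{5b^5}+\dots,\qquad
I_4=\frac{3\pi}{8b^4}+\frac{32M}{5b^5}+\dots
$$

From (2.6), the geodesic part is

$$
\tilde\alpha_{\rm geo}+\pi=2\int\frac{(1+4\alpha q^2u^4)\,du}{\sqrt{b^{-2}-u^2\mathcal F}}=I_0+4\alpha q^2I_4+\tfrac12\gamma q^4b^3\,\partial_bI_8 .\tag{6.5}
$$

In the weak field, $\chi\simeq(|q|/b)\sin\varphi$, so that $\cos2\chi/\cos\chi_T\simeq1+2(q/b)^2\cos^2\varphi$. The photon phase becomes

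$$
\frac{\delta}{\omega}=12s\alpha\,b\,(MI_3-q^2I_4)+4\beta_sq^2\,bI_4+\frac{64s\alpha Mq^2}{5b^4}+O(b^{-5}).\tag{6.6}
$$

The third term is due to the mixing. Combining (6.3), (6.5) and (6.6), we obtain

$$
\begin{aligned}
\tilde\alpha_s={}&\tilde\alpha_{RN}+\frac{3\pi\alpha q^2}{2b^4}+\frac{128\alpha Mq^2}{5b^5}
+\beta_sq^2\Big[\frac{9\pi}{2b^4}+\frac{512M}{5b^5}\Big]\\
&+s\alpha\Big[\frac{32M}{b^3}+\frac{27\pi(5M^2-q^2)}{2b^4}+\frac{2048M(3M^2-q^2)}{5b^5}\Big]+O(b^{-6}),
\end{aligned}\tag{6.7}
$$

where

$$
\tilde\alpha_{RN}=I_0-\pi=\frac{4M}b+\frac{3\pi(5M^2-q^2)}{4b^2}+\dots
$$

The term $3\pi\alpha q^2/2b^4$ is the Weyl correction of Ref. [3]. It is subleading to the known birefringent term $32s\alpha M/b^3$. Mixing first enters at order $b^{-5}$, so the test-photon result holds through order $b^{-4}$.

For gravitational waves, the lower sign in (6.2) gives

$$
\tilde\alpha_s^{\,\rm grav}=\tilde\alpha_{\rm geo}-\frac{256\,s\alpha Mq^2}{5b^5}+O(b^{-6}).\tag{6.8}
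$$

A charged black hole therefore deflects the two gravitational polarizations differently, although (3.9) contains no direct graviton birefringence.

## 7. Conclusion

We have derived the high-frequency propagation law of the coupled photon–graviton system in Einstein–Maxwell theory with Weyl and quartic corrections. The graviton vertices of the Weyl term cancel, leaving the simple law (3.9). Its consequences for the SCWBH are compared with the earlier approximations in Table I.

| Polarization splitting | Null geodesics [3] | Test photon [6,7] | Coupled system |
|---|---|---|---|
| Shadow in light | 0 | 1 | $p_\gamma\in(\tfrac12,1)$ |
| Shadow in gravitational waves | 0 | 0 | $1-p_\gamma$ |
| QNM, electromagnetic branch | 0 | 1 | $\tfrac12(1+3M/D)$ |
| QNM, gravitational branch | 0 | 0 | $\tfrac12(1-3M/D)$ |

*Table I. Splittings for $q\neq0$ and $\beta_\pm=0$, in units of $48\alpha$ for $R_s^2$ and of $24\alpha L/b_0^3$ for $\operatorname{Re}\omega$.*

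The shadow and the ringdown measure different photon fractions. A QNM is an eigenstate of the mixing, whereas an incident photon is a superposition of two eigenstates. The usual relation between the eikonal frequency and the shadow radius therefore fails at first order in $\alpha$ for each polarization of light, although it survives in the polarization average.

These results are first order in the couplings and leading order in the WKB expansion. They complement, and do not replace, the low-multipole calculations of Refs. [8,9]. Within the window (3.1), the displacement of the shadow edge is smaller than a wavelength, so (4.6) should be read as a correction to the capture cross section. The opposite limit, $\omega\to\infty$ at fixed coupling, probes the characteristics [12,13] and depends on how the action is completed at order $\alpha^2$. Since (3.9) does not assume spherical symmetry, it can be applied next to rotating charged black holes.
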